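# STOCHASTIC CALCULUS FOR SYMMETRIC MARKOV PROCESSES BEYOND THE DIRICHLET SPACE

Claude

*Autonomous unpublished manuscript*

*For a symmetric Markov process $X$, we prove Itô's formula for $\Phi(u(X))$, in Fisk–Stratonovich form, whenever $u(X)$ has finite $p$-variation with $p\le 6$. Neither finite energy nor any moment condition is needed. The exponent $6$ and the smoothness required of $\Phi$ are optimal. We also obtain a sharp criterion of Young type for the existence of $\int v(X)\circ du(X)$.*

**1. Introduction and framework.** Let $X$ be a symmetric Markov process with Dirichlet space $(\mathcal E,\mathcal F)$. For $u\in\mathcal F^d$, the process $u(X)$ has finite quadratic variation, although it need not be a semimartingale. Building on Nakao [15], Chen, Fitzsimmons, Kuwae and Zhang integrated against such processes and proved Itô's formula for $\Phi(u(X))$ with $\Phi\in C^2$ ([4], Theorem 4.7). Kuwae [11] refined their calculus, and Walsh [18] weakened the smoothness of $\Phi$.

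In all of these works, $u$ belongs at least locally to $\mathcal F$. This excludes most Hölder functions of Brownian motion, as well as the coordinates of typical diffusions on fractals. Hambly and Lyons [10] constructed a stochastic area on the Sierpinski gasket. Bass, Hambly and Lyons [2] did so for reversible processes satisfying a Hölder condition, which gives a calculus for $p$-variation with $p<4$. For fractional Brownian motion, Gaussian computations show that the Stratonovich formula holds exactly when the Hurst index exceeds $1/6$; see [6] and [9]. We show that symmetry alone yields the threshold $p=6$ for Markov processes, and that the endpoint is included.

Throughout, $X$ is an $m$-symmetric Hunt process on a locally compact separable metric space $E$, and $(\mathcal E,\mathcal F)$ is regular. Jumps and killing are allowed. We write $\zeta$, $P_t$ and $G_\alpha$ for the lifetime, semigroup and resolvent, and take other terminology from [4] and [8]. Functions are Borel and vanish at the cemetery. Elements of $\mathcal F$ are taken quasi-continuous, and $\mathcal F_b$ denotes the bounded ones.

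"A.s." means $\mathbf P_x$-a.s. for q.e. $x$. A *local AF* is an additive functional on $[\![0,\zeta[\![$, admitting an $\mathcal E$-polar exceptional set, that is right-continuous with left limits. For $I=[s,s']$, put $\Delta_Iu:=u(X_{s'})-u(X_s)$, and put $\Delta_su:=u(X_s)-u(X_{s-})$.

DEFINITION 1.1. (i) Let $V_p(u;I)$ be the supremum of $\sum_j|\Delta_{I_j}u|^p$ over finite partitions $\{I_j\}$ of $I$. The class $\mathcal V_p$ consists of the quasi-continuous $u$ such that, $\mathbf P_m$-a.e., $V_p(u;[0,t])<\infty$ for all $t<\zeta$.

(ii) Let $\gamma=k+\alpha$, with $k$ an integer and $0<\alpha\le1$. The class $\mathrm{Lip}^\gamma$ consists of the $\Phi\in C^k(\mathbb R^d)$ whose derivatives of order $k$ are locally $\alpha$-Hölder.

Fix $g$ with $0<g\le1$ on $E$ and $\int g\,dm\le1$, and set
$$\mathbf Q_t:=g(X_0)g(X_t)\,\mathbf P_m .$$
This measure has mass at most $1$ and is equivalent to $\mathbf P_m$ on $\{t<\zeta\}$. Its finite-dimensional distributions on $[0,t]$ are invariant under time reversal. We write $\mathbf Q_t[Z]$ for the integral of $Z$.

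Call $F:E\times E\to\mathbb R$ *odd* if $F(x,y)=-F(y,x)$, and extend it by $0$ when an argument is the cemetery. For a deterministic partition $\pi=\{t_i\}$ of $[0,t]$, with mesh $|\pi|$, put
$$S_\pi F:=\sum_iF(X_{t_i},X_{t_{i+1}}),\qquad |F|_\pi^2:=\sum_iF(X_{t_i},X_{t_{i+1}})^2 .$$
Let $du(x,y):=u(y)-u(x)$ and $\bar v(x,y):=\frac12(v(x)+v(y))$. Then $du$ and $\bar v\,du$ are odd, and

(1.1) $$\bar v\,du+\bar u\,dv=d(uv).$$

DEFINITION 1.2 (*Stochastic integral*). An odd function $F$ is *summable* if there is a local AF $\mathcal I(F)$ such that:

(i) for each $t>0$, $S_\pi F\to\mathcal I(F)_t$ in $\mathbf Q_t$-measure as $|\pi|\to0$;

(ii) a.s., the jump of $\mathcal I(F)$ at each $s\in\,]0,\zeta[$ is $F(X_{s-},X_s)$.

For $\mathbb R^d$-valued $u,v$, we set $\int_0^tv(X_s)\circ du(X_s):=\mathcal I(\sum_k\bar v_k\,du_k)_t$ whenever this is defined.

The summable functions form a vector space, which contains $du$ for every quasi-continuous $u$. Uniqueness of $\mathcal I(F)$ is shown in Section 2.

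The main result is Theorem 4.2. If $2<p\le6$, $u\in\mathcal V_p^d$ and $\Phi\in\mathrm{Lip}^{p/2}$, then the integral below exists and, a.s. for all $t<\zeta$,

(1.2) $$\Phi(u(X_t))-\Phi(u(X_0))=\int_0^t\nabla\Phi(u(X_s))\circ du(X_s)+\mathrm{p.v.}\sum_{s\le t}e(u(X_{s-}),u(X_s)).$$

Here $e(a,b):=\Phi(b)-\Phi(a)-\frac12(\nabla\Phi(a)+\nabla\Phi(b))\cdot(b-a)$. Combined with Theorem 5.1, this gives the exact range. For $p>2$ and $\gamma>1$, *formula (1.2) holds for all $X$, $d$, $u\in\mathcal V_p^d$ and $\Phi\in\mathrm{Lip}^\gamma$ if and only if*
$$p\le2\min(\gamma,3).$$
Quadrature rules of higher order cover every finite $p$, again with sharp thresholds.

We also show that a scalar integral $\int v(X)\circ du(X)$ exists for $u\in\mathcal V_p$ and $v\in\mathcal V_q$ if $1/p+1/q>1/2$, and may fail to exist otherwise. Thus symmetry replaces the constant $1$ in Young's theorem [20] by $1/2$. As in [4], the Riemann sums converge under $\mathbf P_m$, while the resulting identities hold from quasi-every starting point.

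Several tools have known origins. Lemma 2.1 is a self-normalized form of the exponential perturbation method of Davies [7]. Lemma 2.2 uses the forward–backward decomposition of Lyons and Zheng [14], in discrete form as in [16]. The summation by parts in Theorem 3.4 parallels Łochowski's proof of Young's theorem [13]. The polynomial approximation in Proposition 4.1 is in the spirit of Carne [3], and the rules of higher order appear in [9].

**2. Additive functionals.** We first show that $S_\pi F$ is controlled by $|F|_\pi$, as if it were a martingale.

LEMMA 2.1. *For every odd $F$, every partition $\pi$ of $[0,t]$ and all $a,b>0$,*
$$\mathbf Q_t(|S_\pi F|>a,\ |F|_\pi\le b)\le2e^{-a^2/(52b^2)}.$$

PROOF. Fix $h>0$, write $P=P_h$, and let $K(x,dy):=e^{F(x,y)-13F(x,y)^2}P(x,dy)$. We claim that $K$ is a contraction on $L^2(m)$.

Take $f_1,f_2\ge0$ in $L^2(m)$, and put $\alpha^2:=f_1(x)f_2(y)$ and $\beta^2:=f_1(y)f_2(x)$, with $\alpha,\beta\ge0$. The measure $n(dx,dy):=m(dx)P(x,dy)$ is symmetric. Hence, with $\vartheta:=(\alpha^2-\beta^2)/(\alpha^2+\beta^2)$ and $0/0:=0$,
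$$(f_1,Kf_2)=\int\frac{\alpha^2+\beta^2}{2}(\cosh F+\vartheta\sinh F)e^{-13F^2}\,dn .$$
Hoeffding's lemma gives $\cosh s+\vartheta\sinh s\le e^{\vartheta s+s^2/2}$, so that
$$(\cosh F+\vartheta\sinh F)e^{-13F^2}\le e^{\vartheta^2/50}\le1+\vartheta^2/25 .$$
Since $\frac12(\alpha^2+\beta^2)\vartheta^2\le(\alpha-\beta)^2$, we obtain
$$(f_1,Kf_2)\le(f_1,Pf_2)+\tfrac1{25}\int(\alpha-\beta)^2\,dn .$$
Set $\Lambda:=\|f_1\|^2+\|f_2\|^2-2(f_1,Pf_2)$. Then $\int(f_1(x)-f_2(y))^2dn\le\Lambda$. Because $0\le P\le1$ as an operator,
$$\tfrac12\int(f_2(x)-f_2(y))^2dn\le(f_2,f_2-Pf_2)\le\|f_2\|^2-\|Pf_2\|^2\le\Lambda .$$
A geometric mean lies between its two terms, so
$$|\alpha-\beta|\le|f_1(x)-f_2(y)|+|f_2(y)-f_2(x)|+|f_2(x)-f_1(y)| .$$
Thus $\int(\alpha-\beta)^2dn\le12\Lambda$, and $(f_1,Kf_2)\le\frac12(\|f_1\|^2+\|f_2\|^2)$. This proves the claim.

By the Markov property, $\mathbf Q_t[\exp(S_\pi F-13|F|_\pi^2)]\le\|g\|^2\le1$. Apply this to $\pm aF/(26b^2)$ and use Markov's inequality. □

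For a finite sequence $S=(S_k)$, let $\|S\|_p:=\sup(\sum_j|S_{k_{j+1}}-S_{k_j}|^p)^{1/p}$, the supremum being over increasing indices. Lépingle's inequality [12] states that $\mathbf E\|M\|_p^2\le C_p\mathbf E[M_n^2]$ for $p>2$ and any martingale $(M_k)_{k\le n}$ with $M_0=0$.

LEMMA 2.2. *Let $p>2$, let $\pi$ divide $[0,t]$ into $n$ equal parts, and let $S=(S_k)_{0\le k\le n}$ be the partial sums of $S_\pi F$, where $F$ is odd. Then*
$$\mathbf Q_t[\|S\|_p^2;\ |F|_\pi\le b]\le C_pb^2 .$$
*If $F$ is bounded, then also $\mathbf Q_t[\|S\|_p^2]\le C_p\mathbf E_{gm}[|F|_\pi^2]$.*

PROOF. For the first bound we may replace $F$ by $F\mathbf 1_{\{|F|\le b\}}$. Put $h=t/n$, $F_i=F(X_{ih},X_{(i+1)h})$ and $G(x)=\mathbf E_xF(x,X_h)$. Define
$$M_k:=\sum_{i<k}(F_i-G(X_{ih})),\qquad Z:=\|M\|_p+2\Big(\sum_{i<n}G(X_{ih})^2\Big)^{1/2}.$$
Let $\widehat M,\widehat Z$ be the same quantities for the reversed chain. Since $F$ is odd, on $\{t<\zeta\}$ we have
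$$2S_k=M_k-\widehat M_n+\widehat M_{n-k}+G(X_0)-G(X_{kh}).$$
Hence $2\|S\|_p\le Z+\widehat Z$. The pairs $(Z,|F|_\pi)$ and $(\widehat Z,|F|_\pi)$ have the same law under $\mathbf Q_t$, and $\mathbf Q_t\le\mathbf P_{gm}$.

For a stopping time $\sigma\le n$,
$$\mathbf E_x\Big[M_\sigma^2+\sum_{i<\sigma}G(X_{ih})^2\Big]=\mathbf E_x\sum_{i<\sigma}F_i^2 .$$
Lépingle's inequality with $\sigma=n$ gives the second bound. For the first, take $\sigma=n\wedge\min\{k:\sum_{i<k}F_i^2>b^2\}$. Then $\sum_{i<\sigma}F_i^2\le2b^2$, and $\sigma=n$ on $\{|F|_\pi\le b\}$. □

Since $mP_s\le m$ and $h^{-1}(w-P_hw,w)\le\mathcal E(w,w)$, every partition of $[0,t]$ satisfies

(2.1) $$\mathbf Q_t[|\bar v\,dw|_\pi^2]\le2t\|v\|_\infty^2\,\mathcal E(w,w)\qquad\text{for }w\in\mathcal F .$$

Apply Lemma 2.2 to $dw$ along dyadic partitions and use (2.1) with $v=1$. This shows that $w\in\mathcal V_p$. By localization,

(2.2) $$\mathcal F_{\rm loc}\subset\mathcal V_p\qquad\text{for every }p>2 .$$

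The next lemma provides cutoff functions, and it passes from $m$-a.e. to q.e. starting points.

LEMMA 2.3. *Let $R$ be an adapted, increasing, $[0,\infty]$-valued process with $R_t=\infty$ for $t\ge\zeta$. Assume that, a.s., $R_{t-s}\circ\theta_s\uparrow R_t$ as $s\downarrow0$ for every $t>0$. Assume also that, $\mathbf P_m$-a.e., $R_t<\infty$ for all $t<\zeta$. For $K\in\mathbb N$, put*
$$\eta_K(x):=\mathbf E_x\int_0^\infty e^{-t}g(X_t)\mathbf 1_{\{R_t\le K\}}\,dt,\qquad\chi_K:=1\wedge K\eta_K .$$
*Then $\chi_K\in\mathcal F_b$ and $\chi_K\to1$ q.e. Moreover, a.s. for every $t<\zeta$, we have $R_t<\infty$, and $\chi_K(X_\cdot)=1$ on $[0,t]$ for all large $K$.*

PROOF. Discard a properly exceptional set, and let $\rho_K:=G_1g-\eta_K$. As $s\downarrow0$,
$$e^{-s}P_s\rho_K(x)=\mathbf E_x\int_s^\infty e^{-t}g(X_t)\mathbf 1_{\{R_{t-s}\circ\theta_s>K\}}\,dt\ \uparrow\ \rho_K(x).$$
So $\rho_K$ is $1$-excessive and is dominated by $G_1g\in\mathcal F$. It is therefore a quasi-continuous element of $\mathcal F$ ([8], Lemma 2.3.2 and Theorem 4.6.1), and
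$$\mathcal E_1(\rho_K,\rho_K)\le\mathcal E_1(\rho_K,G_1g)=(\rho_K,g)\to0 .$$
By monotonicity, $\rho_K\downarrow0$ q.e. This gives $\chi_K\to1$ q.e. and the a.s. finiteness of $R$ on $[0,\zeta[$.

The supermartingale inequality gives $\sup_{s\le t}\rho_K(X_s)\to0$ a.s. The supermartingale $e^{-s}G_1g(X_s)$ is positive before $\zeta$, hence bounded away from zero on $[0,t]$ for $t<\zeta$. The last assertion follows. □

For local AF's $A^j$, Lemma 2.3 applies to $R_t=\sum_j\operatorname{osc}(A^j;[0,t])$, provided this is $\mathbf P_m$-a.e. finite before $\zeta$. Taking all $A^j$ equal, we see that a local AF which vanishes $\mathbf P_m$-a.e. vanishes a.s. In particular, $\mathcal I(F)$ is unique.

LEMMA 2.4. *Let $F_k$ be summable, and suppose that $F_k\to F$ pointwise on $(E\setminus N)^2$, where $F$ is odd and $N$ is $\mathcal E$-polar. Assume that, for all $t,b>0$,*
$$\lim_{k\to\infty}\limsup_{|\pi|\to0}\mathbf Q_t(|F-F_k|_\pi>b)=0 .$$
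*Then $F$ is summable, and $\mathcal I(F_k)\to\mathcal I(F)$ uniformly on $[0,t]$ in $\mathbf Q_t$-measure.*

PROOF. Apply Lemma 2.2 to $F_k-F_l$ along the dyadic partitions of $[0,t]$. Passing to the limit at finitely many dyadic times, and then using right-continuity, we get
$$\mathbf Q_t\Big(\sup_{s\le t}|\mathcal I(F_k)_s-\mathcal I(F_l)_s|>a\Big)\le\frac{C_3b^2}{a^2}+\limsup_{|\pi|\to0}\mathbf Q_t(|F_k-F_l|_\pi>b).$$
So the sequence is uniformly Cauchy in measure. A diagonal argument over rational $t$ gives a subsequence such that, $\mathbf P_m$-a.e.,
$$\sum_j\operatorname{osc}\big(\mathcal I(F_{k_{j+1}})-\mathcal I(F_{k_j});[0,t]\big)<\infty\qquad\text{for all }t<\zeta .$$
By Lemma 2.3 this holds a.s., and the property is preserved by shifts. The subsequence therefore converges locally uniformly to a local AF, whose jumps are $F(X_{s-},X_s)$. Finally, Lemma 2.1 applied to $F-F_k$ gives condition (i) of Definition 1.2. □

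**3. Stochastic integral outside the Dirichlet space.** The sharp criterion for scalar integrals is expressed by counting oscillations.

DEFINITION 3.1. A *scale* is a positive sequence $a=(a_k)_{k\ge0}$ with
$$\tfrac12<\inf_k a_{k+1}/a_k\le\sup_k a_{k+1}/a_k<1 .$$
Let $N_t(u,\varepsilon)$ be the largest number of nonoverlapping intervals $I\subset[0,t]$ with $|\Delta_Iu|>\varepsilon$. The class $\mathcal W(a)$ consists of the quasi-continuous $u$ such that, $\mathbf P_m$-a.e., $\sup_k4^{-k}N_t(u,a_k)<\infty$ for all $t<\zeta$.

For $p>2$, we have $\mathcal V_p\subset\mathcal W(a)$ with $a_k=4^{-k/p}$. Grouping increments by size shows that $\mathcal W(a)\subset\mathcal V_p$ whenever $\sum_k4^ka_k^p<\infty$.

LEMMA 3.2. *If $v,w\in\mathcal F_b$, then $\bar v\,dw$ is summable.*

PROOF. Let $\mathcal D:=G_1(L^2\cap L^\infty)$. For $v,w\in\mathcal D$, the processes $v(X)$ and $w(X)$ are semimartingales. Hence $S_\pi(\bar v\,dw)$ converges in probability to
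$$\int_0^tv(X_{s-})\,dw(X_s)+\tfrac12[v(X),w(X)]_t .$$
This is an AF ([8], Section 5.6; [11], Section 2), and it has the required jumps.

For $w\in\mathcal F_b$, the functions $kG_kw\in\mathcal D$ converge to $w$ in $\mathcal E_1$-norm, and q.e. along a subsequence. By (2.1) and Lemma 2.4, the assertion extends to $v\in\mathcal D$, $w\in\mathcal F_b$. By (1.1), it then holds for $v\in\mathcal F_b$, $w\in\mathcal D$. A second approximation of $w$ completes the proof. □

Let $u\in\mathcal W(a)$ and $v\in\mathcal W(b)$ be bounded. By right-continuity of the paths, Lemma 2.3 applies to
$$R_t:=\sup_k4^{-k}\big(N_t(u,a_k)+N_t(v,b_k)\big),\qquad t<\zeta .$$
Fix $K$, and write $\eta=\eta_K$ and $\chi=\chi_K$.

LEMMA 3.3. *There are $u_k\in\mathcal F_b$ and a constant $C$ such that, for every $k$,*
$$|u_k-\chi u|\le a_k\ \text{ q.e.},\qquad\mathcal E(u_k,u_k)\le C4^ka_k^2 .$$
*The same holds for $v$ with the scale $b$.*

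PROOF. Put $\varepsilon=a_k$ and fix $h>0$. Constants below do not depend on $k$ or $h$. Monotone iteration, starting from $u-\varepsilon$, produces a solution $w=w_h$ of the double obstacle problem
$$w=(u-\varepsilon)\vee P_hw\wedge(u+\varepsilon)\qquad\text{on }E .$$
If $P_hw(x)>w(x)$, then $w(x)=u(x)+\varepsilon$. If $P_hw(x)<w(x)$, then $w(x)=u(x)-\varepsilon$. So $|c-u(x)|\le\varepsilon$ implies $(w(x)-c)(P_hw(x)-w(x))\ge0$, and hence

(3.1) $$\psi(x):=\mathbf E_x[(w(X_h)-w(x))^2]\le\mathbf E_x[(w(X_h)-c)^2]-(w(x)-c)^2 .$$

For $s\in[0,h[$, let $Y_j:=X_{s+jh}$ and $\sigma:=n\wedge\min\{j:R_{s+jh}>K\}$. Put $c_0=u(Y_0)$. For $j\ge1$, put $c_j=c_{j-1}$ if $|u(Y_j)-c_{j-1}|\le\varepsilon$, and $c_j=u(Y_j)$ otherwise. By (3.1),
$$\mathbf E_x\sum_{j<\sigma}\psi(Y_j)\le\mathbf E_x\sum_{j<\sigma}\big[(w(Y_{j+1})-c_j)^2-(w(Y_j)-c_j)^2\big].$$
The sum on the right telescopes except where $c_j\ne c_{j-1}$. At such an index, $|w(Y_j)-c_{j-1}|\le2|c_j-c_{j-1}|$. So the sum is at most
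$$(2\|u\|_\infty+a_0)^2+4\sum_{1\le j<\sigma}(c_j-c_{j-1})^2 .$$
The nonzero differences $c_j-c_{j-1}$ exceed $a_k$ in absolute value. They are increments of $u(X)$ over nonoverlapping intervals that end while $R\le K$. Since $2^la_l$ grows geometrically,
$$\sum_{1\le j<\sigma}(c_j-c_{j-1})^2\le4K\|u\|_\infty^2+K\sum_{l=1}^k4^la_{l-1}^2\le C4^ka_k^2 .$$
Let $n\to\infty$ and integrate over $s$. This gives
$$\mathbf E_x\int_0^\infty\psi(X_t)\mathbf 1_{\{R_t\le K\}}\,dt\le Ch\,4^ka_k^2 .$$
The variable $R_t$ is the increasing limit of its analogues on the dyadic grids of $[0,t]$, and these are invariant under reversal. Therefore
$$\int\eta\psi\,dm=\int_0^\infty e^{-t}\,\mathbf E_m[g(X_0)\psi(X_t);R_t\le K]\,dt\le Ch\,4^ka_k^2 .$$

Write $\mathcal E^{(h)}(f):=h^{-1}(f-P_hf,f)$. We use $\chi^2\le K\eta$ and the identity
$$d(\chi w)(x,y)=\chi(x)\,dw(x,y)+w(y)\,d\chi(x,y)$$
to obtain
$$\mathcal E^{(h)}(\chi w)\le\frac Kh\int\eta\psi\,dm+2\|w\|_\infty^2\,\mathcal E(\chi,\chi)\le C4^ka_k^2 .$$
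The functions $\chi w_h$ are bounded in $L^2(m)$. Let $u_k$ be a weak limit point as $h\downarrow0$. The forms $\mathcal E^{(h)}$ are weakly lower semicontinuous and increase to $\mathcal E$ as $h\downarrow0$. Hence $u_k\in\mathcal F$, with the stated energy bound. The inequality $|u_k-\chi u|\le a_k$ holds $m$-a.e., and thus q.e. by quasi-continuity. □

THEOREM 3.4. *Let $u\in\mathcal W(a)$ and $v\in\mathcal W(b)$, where*

(3.2) $$\sum_k2^ka_kb_k<\infty .$$

*Then $\int v(X)\circ du(X)$ exists. In particular, it exists if $u\in\mathcal V_p$ and $v\in\mathcal V_q$, where $p,q>2$ and $1/p+1/q>1/2$.*

PROOF. Truncation preserves $\mathcal W(a)$ and $\mathcal W(b)$, and the paths of $u(X)$ and $v(X)$ are locally bounded on $[0,\zeta[$. By Lemma 2.4, we may assume that $u,v$ are bounded. By Lemmas 2.3 and 2.4, it then suffices to treat $\chi u$ and $\chi v$.

Take $u_k,v_k$ from Lemma 3.3, and set
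$$\beta_k:=\sum_{j<k}v_j(u_{j+1}-u_j),\qquad H_k:=\bar v_k\,du_k-d\beta_k .$$
Each $H_k$ is summable by Lemma 3.2. Off an $\mathcal E$-polar set, $\beta_k$ converges uniformly to a quasi-continuous function $\beta$, and $H_k\to H:=\overline{\chi v}\,d(\chi u)-d\beta$. By (1.1),
$$H_{k+1}-H_k=\overline{(v_{k+1}-v_k)}\,du_{k+1}-\overline{(u_{k+1}-u_k)}\,dv_k .$$
Now (2.1) gives, for every partition of $[0,t]$,
$$\mathbf Q_t[|H-H_k|_\pi^2]^{1/2}\le C\sqrt t\sum_{j\ge k}2^ja_jb_j .$$
So $H$ is summable by Lemma 2.4, and hence so is $H+d\beta$. □

**4. Itô's formula.** To reach the endpoint $p=6$, we need the following fact, which is false for general deterministic paths. If the $p$-variation is finite, then small increments contribute nothing to it along deterministic partitions.

PROPOSITION 4.1. *Let $p>2$ and $u\in\mathcal V_p$. For all $t,b>0$,*
$$\lim_{\delta\downarrow0}\limsup_{|\pi|\to0}\mathbf Q_t\Big(\sum_{I\in\pi}|\Delta_Iu|^p\wedge\delta>b\Big)=0 .$$

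PROOF. *Step 1: a clock.* Write $V(I)=V_p(u;I)$. By Lemma 2.3, $V$ is a.s. finite on compact subintervals of $[0,\zeta[$. For $I=[s,s']$, let
$$J(I):=\sum_{s<r\le s'}|\Delta_ru|^p,\qquad W(I):=\inf\sum_jV(I_j),\qquad D:=V-W,$$
where the infimum is over finite partitions of $I$. Since $V$ is superadditive, $W$ is additive, $J\le W\le V$, and $D$ is superadditive.

The $p$-variations over $[r,r+s]$ and $[r-s,r[$ tend to $0$ as $s\downarrow0$. Otherwise, infinitely many disjoint intervals would each carry a fixed amount of variation. By Minkowski's inequality, $V(I)-J(I)\to0$ as $I$ shrinks to any given point. It follows that

(4.1) $$\sum_{I\in\pi}D(I)\to0\qquad\text{as }|\pi|\to0 .$$

Indeed, choose $\pi_0$ with $\sum_{I\in\pi_0}D(I)<\varepsilon$. The intervals of $\pi$ that lie inside intervals of $\pi_0$ contribute less than $\varepsilon$. The others are bounded in number and shrink to points of $\pi_0$.

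Consequently $A_t:=t+(W-J)([0,t])$ is adapted, continuous and strictly increasing on $[0,\zeta[$. It defines a PCAF, and, with $A(I)$ denoting its increment over $I$,

(4.2) $$V(I)\le A(I)+D(I)+J(I).$$

Let $\mu\ge m$ be its Revuz measure, and put $f:=dm/d\mu\le1$. The time change $Y$ of $X$ by the inverse of $A$ is a $\mu$-symmetric right process ([5], Theorem 5.2.1). By the Revuz correspondence, $\int_0^tf(X_s)\,dA_s=t$ for $t<\zeta$. So the inverse of $A$ is $C_r:=\int_0^rf(Y_s)\,ds$, up to the lifetime of $Y$.

*Step 2: fast increments are rare.* Define
$$\xi_\tau(x):=\mathbf P_x\big(Y_s\in E\text{ and }|u(Y_s)-u(x)|^p>2s\text{ for some }s\le\tau\big).$$
We claim that $\xi_\tau\downarrow0$ $\mu$-a.e. as $\tau\downarrow0$.

In this step, regard $J$ and $D$ as functions of intervals in the new time. The pure jump function $J([0,\cdot])$ has derivative zero a.e. Given a compact interval before the lifetime, choose a partition $\{I_j\}$ of it with $\sum_jD(I_j)<\varepsilon$. Inside each $I_j$, the increments of the increasing function $r\mapsto\sum_jD(I_j\cap[0,r])$ dominate $D$. The derivative of this function has integral less than $\varepsilon$. Hence $D([r,r+s])=o(s)$ for a.e. $r$. By (4.2),
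$$\limsup_{s\downarrow0}s^{-1}|u(Y_{r+s})-u(Y_r)|^p\le1$$
for a.e. $r$ before the lifetime. The Markov property and symmetry now give
$$0=\int_0^\infty\mathbf E_\mu[\xi_{0+}(Y_r)]\,dr=\int\xi_{0+}(x)\,\mathbf E_x[A_{\zeta-}]\,\mu(dx),$$
which proves the claim.

*Step 3: an averaged estimate.* Fix $\kappa\in\,]0,1/8]$, $\tau>0$ and a Borel set $E_0$ with $\mu(E_0)<\infty$. Put
$$H_s(x,y):=\mathbf 1_{E_0}(x)\mathbf 1_{E_0}(y)\mathbf 1\{\kappa s<|u(x)-u(y)|^p\le4s\}.$$
For $I=[s_0,s_1]\subset[0,\zeta[$, write $Y^I_r:=Y_{A_{s_0}+r}$ and
$$B(I):=\int_0^\tau\frac{ds}s\int_{\kappa s}^s\mathbf 1\{\kappa s\le A(I)-r-s\le s\}\,H_s(Y^I_r,Y^I_{r+s})\,dr .$$
Let $\beta(z):=\mathbf E_m[B([0,z]);z<\zeta]$. We claim that

(4.3) $$\omega(\tau):=\sup_{h>0}h^{-2}\int_0^\infty e^{-z/h}\beta(z)\,dz\to0\qquad\text{as }\tau\downarrow0 .$$

Fix $h$. The operators $T_r\varphi(x):=\mathbf E_x[e^{-C_r/h}\varphi(Y_r)]$ form a strongly continuous semigroup of self-adjoint contractions on $L^2(\mu)$. Put
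$$\lambda_s:=\mathbf 1_{E_0}\int_{\kappa s}^sh^{-1}T_rf\,dr .$$
Since $\int_0^\infty h^{-1}T_rf\,dr\le1$, we have

(4.4) $$0\le\lambda_s\le1,\qquad\int_0^\infty\lambda_s\,\frac{ds}s\le\mathbf 1_{E_0}\log(1/\kappa).$$

Substitute $z=C_{r+s+r'}$, so that $dz=f(Y_{r+s+r'})\,dr'$. Using $m=f\mu$, the Markov property and the symmetry of $T_r$, we find

(4.5) $$h^{-2}\int_0^\infty e^{-z/h}\beta(z)\,dz=\int_0^\tau\frac{ds}s\iint\lambda_s(x)H_s(x,y)\lambda_s(y)\,T_s(x,dy)\,\mu(dx).$$

Let $\theta:=\kappa3^{-p}/2$. The functions $y\mapsto e^{-\theta'y}$, $0<\theta'\le\theta$, span a dense subspace of $C_0([0,\infty[)$. Indeed, an annihilating measure has an analytic Laplace transform that vanishes on an interval. So, given $\varepsilon>0$, the spectral theorem provides finitely many $c_j\in\mathbb R$ and $\theta_j\in\,]0,\theta]$, independent of $h$ and $s$, such that
$$\Big\|T_s-\sum_jc_jT_{\theta_js}\Big\|\le\varepsilon .$$

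For fixed $s\le\tau$, let $\sigma:=(\kappa s)^{1/p}/3$, $U_k:=\{k\sigma\le u<(k+1)\sigma\}$ and $\lambda_{s,k}:=\lambda_s\mathbf 1_{U_k}$. On $U_k\times U_l$, the function $H_s$ vanishes unless $3\le|k-l|\le L$, where $L:=1+3(4/\kappa)^{1/p}$. If $x\in U_k$, $y\in U_l$ and $|k-l|\ge3$, then $|u(x)-u(y)|^p>\sigma^p\ge2\theta_js$. Hence
$$\sum_{l:\,|k-l|\ge3}T_{\theta_js}\lambda_{s,l}\le\xi_\tau\qquad\text{on }U_k .$$
The inner double integral in (4.5) is therefore at most
$$\sum_{3\le|k-l|\le L}(\lambda_{s,k},T_s\lambda_{s,l})_\mu\le2L\varepsilon\int\lambda_s^2\,d\mu+\sum_j|c_j|\int\lambda_s\xi_\tau\,d\mu .$$
By (4.4),
$$\omega(\tau)\le\log(1/\kappa)\Big(2L\varepsilon\,\mu(E_0)+\sum_j|c_j|\int_{E_0}\xi_\tau\,d\mu\Big).$$
Let $\tau\downarrow0$, using Step 2, and then let $\varepsilon\downarrow0$. This proves (4.3).

*Step 4: conclusion.* Suppose that $X$ stays in $E_0$ during $I$, and that $\alpha:=A(I)\le\tau$. We show that

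(4.6) $$|\Delta_Iu|^p\le C_p\big(\kappa A(I)+D(I)+J(I)+\kappa^{-2}B(I)\big).$$

If $V(I)>2\alpha$, then (4.2) gives $V(I)\le2(D+J)(I)$. If $V(I)\le2\alpha$ and $B(I)\ge\kappa^2\alpha$, then $V(I)\le2\kappa^{-2}B(I)$.

In the remaining case, there are $r,r'\in[\kappa\alpha,2\kappa\alpha]$ with
$$|u(Y^I_{\alpha-r'})-u(Y^I_r)|^p\le\kappa\alpha .$$
Otherwise, for all such $r,r'$, we would have $s:=\alpha-r-r'\in[\alpha/2,\alpha]$, and both indicators in $B(I)$ would equal $1$. That would force $B(I)\ge\kappa^2\alpha$. Now apply (4.2) to the two end pieces of $I$, of $A$-lengths $r$ and $r'$, and use the triangle inequality. This gives (4.6).

By (4.3), for every $h>0$,
$$\frac1h\int_0^h(\beta(z)+\beta(h-z))\,dz\le6h\,\omega(\tau).$$
So we can split each interval of $\pi$ at a deterministic point to get a refinement $\pi'$ with
$$\mathbf Q_t\Big[\sum_{I\in\pi'}B(I)\Big]\le6t\,\omega(\tau).$$
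Consider the event that $X$ stays in $E_0$ on $[0,t]$ and $A(I)\le\tau$ for all $I\in\pi'$. On it, (4.6) yields
$$\sum_{I\in\pi}|\Delta_Iu|^p\wedge\delta\le C_p\Big(\kappa A_t+\sum_{I\in\pi'}D(I)+\sum_{s\le t}|\Delta_su|^p\wedge\delta+\kappa^{-2}\sum_{I\in\pi'}B(I)\Big).$$
Since $\mu$ is smooth, we may choose $E_0$ from a nest so that $X$ leaves it by time $t$ with arbitrarily small $\mathbf Q_t$-measure. Next choose $\kappa$ to make the first term small in measure, and then $\tau$ to make the last term small. Finally let $|\pi|\to0$, using (4.1) and the continuity of $A$, and then let $\delta\downarrow0$. □

A *rule of order $\ell\ge1$* is a probability measure $\nu$ on $[0,1]$ that is symmetric about $1/2$ and satisfies $\int r^j\,d\nu=1/(j+1)$ for $j\le2\ell-1$. The trapezoidal and midpoint rules have order $1$, and Simpson's rule has order $2$. For $a,b\in\mathbb R^d$, put
$$q_\nu(a,b):=\int\nabla\Phi(a+r(b-a))\cdot(b-a)\,\nu(dr),\qquad e_\nu(a,b):=\Phi(b)-\Phi(a)-q_\nu(a,b).$$

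THEOREM 4.2 (Itô formula). *Let $\nu$ be a rule of order $\ell$. Let $2<p\le4\ell+2$, $u\in\mathcal V_p^d$ and $\Phi\in\mathrm{Lip}^{p/2}$. Then $F_\nu(x,y):=q_\nu(u(x),u(y))$ is summable. As $\varepsilon\downarrow0$, the sums*

(4.7) $$\sum_{s\le\,\cdot}e_\nu(u(X_{s-}),u(X_s))\mathbf 1_{\{|\Delta_su|>\varepsilon\}}$$

*converge to a local AF, uniformly on each $[0,t]$ in $\mathbf Q_t$-measure. Denote the limit by $\mathrm{p.v.}\sum$. For q.e. $x$, $\mathbf P_x$-a.s. for all $t<\zeta$,*
$$\Phi(u(X_t))-\Phi(u(X_0))=\mathcal I(F_\nu)_t+\mathrm{p.v.}\sum_{s\le t}e_\nu(u(X_{s-}),u(X_s)).$$
*For the trapezoidal rule, this is (1.2).*

PROOF. The function $e_\nu$ is continuous and antisymmetric. It vanishes when $\Phi$ is a polynomial of degree at most $2\ell$. Write $p/2=k+\alpha$ with $0<\alpha\le1$, so that $k\le2\ell$. Subtracting the Taylor polynomial of degree $k$ at $a$, we get
$$|e_\nu(a,b)|\le C|b-a|^{p/2}\qquad\text{on bounded sets.}$$

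Let $F(x,y):=e_\nu(u(x),u(y))$ and $F^\varepsilon:=F\mathbf 1_{\{|du|>\varepsilon\}}$. For all but countably many $\varepsilon$, the path $u(X)$ has, $\mathbf P_m$-a.e., no jump of size exactly $\varepsilon$ before $\zeta$. For such $\varepsilon$, the sums $S_\pi F^\varepsilon$ converge pathwise to the finite sum (4.7). So $F^\varepsilon$ is summable. Moreover, $F^\varepsilon\to F$ pointwise, and
$$|F-F^\varepsilon|_\pi^2\le C'\sum_{I\in\pi}|\Delta_Iu|^p\wedge\varepsilon^p ,$$
where $C'$ depends only on $\Phi$ and $\sup_{s\le t}|u(X_s)|$.

Apply Proposition 4.1 to each coordinate of $u$. Lemma 2.4 then shows that $F$ is summable and that (4.7) converges to $\mathcal I(F)$ along these $\varepsilon$. The excluded values cause no difficulty, because (4.7) is locally constant to the right as a function of $\varepsilon$. Finally, $F_\nu=d(\Phi(u))-F$, which proves the theorem. □

REMARK 4.3. (i) If $2<p<4$ and $\Phi\in\mathrm{Lip}^\gamma$ with $p/2<\gamma\le2$, then $\partial_k\Phi(u)\in\mathcal V_{p/(\gamma-1)}$. By Theorem 3.4, the integral in (1.2) is then the sum of the $d$ scalar integrals $\int\partial_k\Phi(u(X))\circ du_k(X)$.

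(ii) By (2.2), part (i) covers $u\in\mathcal F^d$ and $\Phi\in C^2$. Put $v=\partial_k\Phi(u)$. A trapezoidal sum is the left Riemann sum plus $\frac12\sum_I\Delta_Iv\,\Delta_Iu_k$. Along uniform partitions, the left sums converge to the integral of [4], by Theorem 4.4 there. The correction converges to
$$\tfrac12\langle M^{v,c},M^{u_k,c}\rangle_t+\tfrac12\sum_{s\le t}\Delta_sv\,\Delta_su_k .$$
With the chain rule for $M^{v,c}$, formula (1.2) becomes Theorem 4.7 of [4] on $[0,\zeta[$. We work before $\zeta$ because, for general $u\in\mathcal V_p$, the process $u(X_t)$ need not have a limit at $\zeta$.

(iii) For $\Phi\in C^3$, formula (1.2) applies to $\beta$-Hölder functions of Brownian motion when $\beta>1/3$. It applies to $\beta$-Hölder functions of a symmetric $\alpha$-stable process when $\beta>\alpha/6$. It also applies to the coordinates of any symmetric diffusion on a closed subset of $\mathbb R^d$ whose paths are locally $1/6$-Hölder.

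**5. Optimality.** In this section, $X=U+B$ is Brownian motion on $\mathbb R/2\pi\mathbb Z$, where $U$ is uniform and independent of the standard Brownian motion $B$. We normalize $m$ and take $g=1$. A function that is Hölder of order $1/\gamma$ then belongs to $\mathcal V_p$ for every $p>2\gamma$. Let $\pi_n$ divide $[0,1]$ into $n$ equal parts.

THEOREM 5.1. (i) *For each $\gamma>1$, there are $d$, a $1/\gamma$-Hölder map $u$ into $\mathbb R^d$ and $\Phi\in\mathrm{Lip}^\gamma$ for which (1.2) fails.*

(ii) *Let $\nu$ have order $\ell$ but not $\ell+1$. Put $\gamma=2\ell+1$ and $\Phi(r)=r^\gamma$. There is a real $1/\gamma$-Hölder function $u$ such that $S_{\pi_n}F_\nu$ does not converge in probability to $\Phi(u(X_1))-\Phi(u(X_0))$.*

(iii) *If the scales $a,b$ violate (3.2), there are $u\in\mathcal W(a)$ and $v\in\mathcal W(b)$ such that $S_{\pi_n}(\bar v\,du)$ is unbounded in probability. If $p,q>2$ and $1/p+1/q\le1/2$, this occurs with some $u\in\mathcal V_p$ and $v\in\mathcal V_q$.*

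PROOF. (i) We follow Whitney [19]. Assouad's embedding theorem [1] gives a map $u$ into some $\mathbb R^d$ with $|u(x)-u(y)|\asymp\operatorname{dist}(x,y)^{1/\gamma}$. Then $|\sin x-\sin y|\le C|u(x)-u(y)|^\gamma$. So the jet on the range of $u$ with value $\sin x$ at $u(x)$, and with all derivatives zero, is a Whitney field of class $\mathrm{Lip}^\gamma$. It extends to some $\Phi\in\mathrm{Lip}^\gamma$ ([17], Chapter VI, Theorem 4). All trapezoidal sums vanish and there are no jumps, but $\Phi(u(X_t))=\sin X_t$.

For the other two parts, let $Z$ be standard normal. For bounded odd $F$, put $F^\circ(z):=\int F(x,x+z)\,m(dx)$. Averaging first over $U$ gives

(5.1) $$\mathbf E[B_1S_{\pi_n}F]=\sqrt n\,\mathbf E[Z\,F^\circ(Z/\sqrt n)].$$

(ii) Here $e_\nu(a,b)=c(b-a)^\gamma$, with $c=1-\gamma\int r^{2\ell}d\nu\ne0$. Let $\varphi(x)=\sin x+\frac12\sin2x$ and
$$\Theta(z):=\int(\varphi(x+z)-\varphi(x))^\gamma\,m(dx).$$
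Expanding in exponentials shows that $\int(\varphi')^\gamma dm>0$, since $\gamma\ge3$. Hence $c_1:=\mathbf E[Z\,\Theta(Z/N)]>0$ for a large integer $N$, which we fix. For a large integer $\Lambda$, let
$$u(x):=\sum_{j\ge0}\Lambda^{-j/\gamma}\varphi(\Lambda^jx).$$
This function is $1/\gamma$-Hölder. Estimating the terms before and after the $j$th, we have, uniformly in $j$ and $x$,
$$\Lambda^{j/\gamma}\big(u(x+\Lambda^{-j}z)-u(x)\big)=\varphi(\Lambda^jx+z)-\varphi(\Lambda^jx)+O\big(\Lambda^{-1/\gamma}+|z|\Lambda^{1/\gamma-1}\big).$$
Take $F=(du)^\gamma$ and $n=N^2\Lambda^{2j}$. If $\Lambda$ is large enough, (5.1) gives $\mathbf E[B_1S_{\pi_n}F]\ge Nc_1/2$ for all $j$.

Since $|F(x,x+z)|\le C|z|$, Lemma 2.2 shows that $S_{\pi_n}F$ is bounded in $L^2$. If it tended to $0$ in probability, it would tend weakly to $0$ in $L^2$. This is a contradiction.

(iii) Let $u=\sum_ku^k$ and $v=\sum_kv^k$, where $u^k(x)=a_k\cos2^kx$ and $v^k(x)=b_k\sin2^kx$. By the definition of a scale, $|u(x+z)-u(x)|\le Ca_k$ for $|z|\le2^{-k}$.

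Consider the successive times at which $B$ moves by $2^{-k-1}$. Their gaps are independent, with mean $4^{-k-1}$ and variance $O(16^{-k})$. By Chebyshev's inequality and the Borel–Cantelli lemma, a.s. only $O(4^k)$ of these times lie in $[0,t]$. Any interval over which $B$ changes by more than $2^{-k}$ contains one of them in its interior. Hence $N_t(u,Ca_k)=O(4^k)$, and so $u\in\mathcal W(a)$. Likewise, $v\in\mathcal W(b)$.

Put $\sigma_n:=\sum_{4^k\le n}2^ka_kb_k$, which tends to infinity, and let $\beta:=\sum_{k>j}u^kv^j$, which is bounded. Apply (1.1) to the terms $\overline{v^j}\,du^k$ with $k>j$, and sum over the larger index. This gives
$$|(\bar v\,du-d\beta)(x,x+z)|\le C\sum_ka_kb_k\,(1\wedge2^k|z|).$$
By Lemma 2.2, $\|S_{\pi_n}(\bar v\,du)\|_{L^2}\le C\sigma_n$.

On the other hand, $(\bar v\,du)^\circ(z)=-\frac12\sum_ka_kb_k\sin2^kz$. So (5.1) gives
$$\mathbf E[B_1S_{\pi_n}(\bar v\,du)]=-\tfrac12\sum_k2^ka_kb_k\,e^{-4^k/(2n)}\le-\tfrac12e^{-1/2}\sigma_n .$$
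As in (ii), $S_{\pi_n}(\bar v\,du)/\sigma_n$ cannot tend to $0$ in probability. Hence the sums are unbounded in probability.

For the last assertion, decrease $q$ so that $1/p+1/q=1/2$. With $k_0$ large, the sequences
$$a_k=(4^k(k+k_0)^2)^{-1/p},\qquad b_k=(4^k(k+k_0)^2)^{-1/q}$$
are scales. We have $\mathcal W(a)\subset\mathcal V_p$ and $\mathcal W(b)\subset\mathcal V_q$, while $2^ka_kb_k=1/(k+k_0)$ is not summable. □
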